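\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{pro}[teo]{Proposition}
\newtheorem{teoABC}{Theorem}
\renewcommand{\theteoABC}{\Alph{teoABC}}
\newtheorem{corABC}[teoABC]{Corollary}
\theoremstyle{remark}
\newtheorem{eje}[teo]{Example}
\newtheorem{que}{Question}[section]
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\mf}{\mathfrak}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}

\begin{document}
\title{A Minkowski bound for analytic pro-$p$ groups}
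\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Let $p$ be an odd prime and let $G$ be a $p$-adic analytic pro-$p$
  group of dimension $d$ without non-trivial finite normal subgroups.
  We prove that $G$ has an open normal subgroup which embeds into a
  saturable group and has index at most $p^{c_p d}$, where
  $c_p=(4p-2)/(3(p-1)^2)$. The constant is best possible for every
  $p$, and the index is at most $(5/2)^d$ whatever the prime.

  It follows that $G$ can be presented with at most $2d^2$ relations.
  For $p\geq5$ we also determine all non-saturable torsion-free groups
  and residually-nilpotent Lie lattices of dimension $p$, and we find
  how far the Lie correspondence extends to them. This answers, for
  these primes, two questions of Gonz\'alez-S\'anchez and Klopsch.
\end{abstract}

\maketitle

\section{Introduction}

Lazard's theory of $p$-adic analytic groups~\cite{La65} is built on the
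notion of a $p$-valuation. The pro-$p$ groups of finite rank which admit
one are called \emph{$p$-valuable}. They are exactly the closed
subgroups of saturable groups; see \cite[III~(3.3.1)]{La65}. Such a
group sits inside a $\Z_p$-Lie lattice on which multiplication is given
by the Hausdorff series, and its cohomology is computed by a complex of
Koszul type. Every $p$-adic analytic group has an open $p$-valuable
subgroup. How useful this is for a given group depends on the index.

Gonz\'alez-S\'anchez and Klopsch~\cite{GK09} proved that torsion-free
$p$-adic analytic pro-$p$ groups of dimension less than $p$ are
saturable, so that the index can be taken to be $1$, and they showed
that this fails in dimension $p$. In arbitrary dimension $d$ the
standard estimate goes back to Lubotzky and Mann~\cite{LM87}: a
torsion-free group has a uniform normal subgroup of index at most
$p^{d\lceil\log_2d\rceil}$; see \cite[Chapter~2]{DDMS} and, for the
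equality of rank and dimension, \cite{Kl11}. Much more is known for
reductive groups. Valuations on their pro-$p$ subgroups were
constructed, for $p$ large enough, by Lazard~\cite[III~(3.2.7)]{La65},
Totaro~\cite{To99}, Klopsch~\cite{Kl05} and Lahiri and
Sorensen~\cite{LS24}. Recently Perdue~\cite{Pe26} showed, under a mild
hypothesis, that the Moy--Prasad subgroups of depth greater than
$1/(p-1)$ are saturable.

Our main result is an optimal bound for the index which holds in every
dimension and for every Lie algebra. Throughout, $p$ is odd and
$$
c_p:=\frac{4p-2}{3(p-1)^2}.
$$

\begin{teoABC}\label{teo_A}
  Let $G$ be a $p$-adic analytic pro-$p$ group of dimension $d$ without
  non-trivial finite normal subgroups. Then $G$ has an open normal
  $p$-valuable subgroup $N$ with
  $$
  |G:N|\leq p^{\lfloor c_pd\rfloor}\leq(5/2)^d.
  $$
  For every $p$ and infinitely many $d$ there is such a group $G$ in
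  which every open $p$-valuable subgroup has index at least
  $p^{\lfloor c_pd\rfloor}$.
\end{teoABC}

The hypothesis is satisfied by torsion-free groups, by just-infinite
groups, and by the quotient of any $p$-adic analytic pro-$p$ group by
its largest finite normal subgroup. If $G=\Z_p^d\rtimes P$ for a finite
$p$-group $P\leq\GL_d(\Z_p)$, then the smallest index of an open
$p$-valuable subgroup is $|P|$. So Theorem~\ref{teo_A} is a non-abelian
counterpart of Minkowski's bound for the order of $P$, in which the
constant is $p/(p-1)^2$; cf.~\cite{Se07}. The larger constant $c_p$
comes from quaternion algebras. Our extremal groups have torsion. For
$p\geq5$ there are torsion-free groups for which the exponent is
$4d/(3(p-1))$; see Example~\ref{sharp}.

\subsection{A criterion for valuability}

The first step is to make the problem linear. We write $\cL(G)$ for the
$\Q_p$-Lie algebra of $G$, on which $G$ acts by the adjoint
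representation.

\begin{teoABC}\label{teo_B}
  Let $G$ be a $p$-adic analytic pro-$p$ group and let $M$ be a
  $G$-invariant $\Z_p$-lattice spanning $\cL(G)$. Then $G$ is
  $p$-valuable if and only if it has no non-trivial finite normal
  subgroups and
  $$
  [M,_{k(p-1)}G]\subseteq p^{k+1}M\quad\text{for some $k\in\N$.}
  $$
\end{teoABC}

A condition of the same shape on the lower central series was studied
by Fern\'andez-Alcober, Gonz\'alez-S\'anchez and
Jaikin-Zapirain~\cite{FGJ}. The advantage of the condition in
Theorem~\ref{teo_B} is that it depends only on the composition factors
of $\cL(G)$. Hence only reductive linear groups have to be considered.

\subsection{Relations and cohomology}

Put $b_i(G):=\dim H^i(G,\F_p)$. For torsion-free $G$, the theorem of
Lubotzky and Mann leads to presentations with $O(d^2\log d)$ relations,
and Symonds~\cite{Sy21} proved that
$b_i(G)\leq\binom{d(\lceil\log_2d\rceil+3)+i-1}{i}$.
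Theorem~\ref{teo_A} removes the logarithms.

\begin{corABC}\label{cor_C}
  Let $G$ be as in Theorem~\ref{teo_A}, and put
  $m:=\lfloor c_pd\rfloor$.
  \begin{enumerate}
  \item The number $b_i(G)$ is at most the coefficient of $t^i$ in
    $(1+t)^d(1-t)^{-m}$.
  \item A minimal pro-$p$ presentation of $G$ has at most
    $\frac12(1+c_p)^2d^2\leq2d^2$ relations.
  \item If $G$ is torsion-free, then $\sum_ib_i(G)\leq2\beta_p^d$,
    where $\beta_p<16/5$ depends only on $p$ and $\beta_p\to2$ as
    $p\to\infty$.
  \end{enumerate}
\end{corABC}

The group $\Z_p^d$ needs $\binom d2$ relations and has total Betti
number $2^d$. Thus the constants in (2) and (3) are asymptotically
correct as $p\to\infty$.

\subsection{Groups of dimension $p$}

Gonz\'alez-S\'anchez and Klopsch asked for a classification of the
non-saturable groups and Lie lattices of dimension $p$, and whether
there is a natural Lie correspondence in this dimension
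\cite[Questions~1.3 and~1.4]{GK09}.

Let $K$ be a totally ramified extension of $\Q_p$ of degree $p-1$, with
valuation ring $\cO$ and a uniformiser $\pi$. Define a pro-$p$ group
and a Lie lattice by
\begin{align*}
  G(K,\pi)&:=\langle x\rangle\ltimes\cO,
  &&\langle x\rangle\cong\Z_p,\quad x^{-1}ax=(1+\pi)a,\\
  L(K,\pi)&:=\Z_p\xi\ltimes\cO,&&[a,\xi]=\pi a,
\end{align*}
where $a\in\cO$. The examples in \cite{GK09} are the case
$\pi^{p-1}=p$. There is a second family of groups
$E(\Omega,\lambda,c)$, each containing a Heisenberg group with index
$p$. They are constructed in Example~\ref{heis}.

\begin{teoABC}\label{teo_D}
  Let $p\geq5$.
  \begin{enumerate}
  \item The non-saturable torsion-free $p$-adic analytic pro-$p$ groups
    of dimension $p$ are precisely the groups $G(K,\pi)$ and those
    groups $E(\Omega,\lambda,c)$ for which the polynomial
    \eqref{eq:poly} has no root modulo~$p$.
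  \item The non-saturable residually-nilpotent $\Z_p$-Lie lattices of
    dimension $p$ are precisely the lattices $L(K,\pi)$.
  \end{enumerate}
\end{teoABC}

Let $\zeta$ be a primitive $p$th root of unity. We call the groups
$E(\Omega,\lambda,c)$, and the groups and lattices with
$K\cong\Q_p(\zeta)$, \emph{cyclotomic}.

\begin{corABC}\label{cor_E}
  Let $p\geq5$. The assignment $G\mapsto\log G\subseteq\cL(G)$ induces
  a bijection between the isomorphism classes of non-cyclotomic
  torsion-free $p$-adic analytic pro-$p$ groups of dimension $p$ and
  those of non-cyclotomic residually-nilpotent $\Z_p$-Lie lattices of
  dimension $p$.

  If $G$ is cyclotomic, then $\log$ does not map $G$ bijectively onto a
  lattice. No bijection between all these groups and all these lattices
  preserves the associated $\Q_p$-Lie algebras.
\end{corABC}

\subsection{Open questions}

The subgroup in Theorem~\ref{teo_A} is $p$-valuable, but we do not claim
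that it is saturable. The two notions agree in dimension at most $p$, by
\cite[Theorem~A and Proposition~D]{GK09}. They differ, for instance, for
nilpotent groups of large class.

\begin{que}
  What is the optimal bound for the index of an open \emph{saturable}
  subgroup in a torsion-free group of dimension $d$?
\end{que}

Corollary~\ref{cor_C} comes close to the following inequality, which we
have not been able to prove.

\begin{que}
  Is $b_i(G)\leq\binom di$ for every torsion-free $p$-adic analytic
  pro-$p$ group $G$ of dimension $d$?
\end{que}

\smallskip

\noindent\textit{Organisation.} Section~\ref{sec:small} introduces small
modules and contains the proof of Theorem~\ref{teo_B}.
Sections~\ref{sec:central} and~\ref{sec:ss} treat linear groups with
open centre and automorphism groups of semisimple Lie algebras. These
results are combined in Section~\ref{sec:main} to give
Theorem~\ref{teo_A} and Corollary~\ref{cor_C}. Section~\ref{sec:dimp},
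which relies only on Section~\ref{sec:small} and \cite{GK09}, deals with
dimension~$p$.

\smallskip

\noindent\textit{Notation.} The valuation $v$ on $\overline{\Q}_p$ is
normalised by $v(p)=1$, and $\rho:=1/(p-1)$. The $p$-part of $n\in\N$ is
denoted by $n_p$. Modules are finite-dimensional and actions are
continuous. For a $G$-module $M$ we write $[M,G]$ for the span of the
elements $(g-1)x$ with $g\in G$ and $x\in M$, and $[M,_kG]$ for the
$k$-fold iterate.

\section{Small modules and valuations}\label{sec:small}

Let $V$ be a vector space over a finite extension of $\Q_p$. A
\emph{norm} on $V$ is a map $w\colon V\to\mathbb{R}\cup\{\infty\}$ with
$w(\lambda x)=v(\lambda)+w(x)$ and $w(x+y)\geq\min\{w(x),w(y)\}$, and
with $w(x)=\infty$ only for $x=0$. The finite values of a norm form a
discrete set, and any two norms differ by a bounded function. For an
endomorphism $T$ we put $w(T):=\inf_{x\neq0}(w(Tx)-w(x))$.

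A bounded set $\cT$ of endomorphisms is \emph{small} if there are a norm
$w$ and a number $r>\rho$ such that $w(T)\geq r$ for all $T\in\cT$. A
module for a compact group $G$ is \emph{small} if $\{g-1\mid g\in G\}$
is small. A module for a Lie lattice $L$ is \emph{small} if the image of
$L$ is small.

\begin{lem}\label{basic}
  Let $\cT$ be a bounded set of endomorphisms of $V$, and let $w$ be any
  norm on $V$.
  \begin{enumerate}
  \item $\cT$ is small if and only if there are $r>\rho$ and $B\geq0$
    such that $w(T_1\cdots T_k)\geq kr-B$ for all $k\in\N$ and
    $T_i\in\cT$. In particular, smallness is unaffected by finite
    extension of scalars.
  \item If $V_1$ is a $\cT$-invariant subspace, then $\cT$ is small on
    $V$ if and only if it is small on $V_1$ and on $V/V_1$.
  \item If $\cT$ is small, all eigenvalues of its members have valuation
    greater than $\rho$. A group element which acts with finite order on
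    a small module acts trivially.
  \item If $V$ is small for each of two commuting compact subgroups of
    $\GL(V)$, then it is small for their product.
  \end{enumerate}
\end{lem}

\begin{proof}
  (1) The condition does not depend on $w$, so it is necessary. If it
  holds, then, following Rota and Strang~\cite{RS60}, we put
  $$
  w'(x):=\inf\{w(T_1\cdots T_kx)-kr\mid k\geq0,\ T_i\in\cT\}.
  $$
  This is a norm, and $w'(T)\geq r$ for all $T\in\cT$.

  (2) Norms pass to subspaces and quotients. Conversely, write
  $V=V_1\oplus V_2$, and take norms $w_1$ on $V_1$ and $w_2$ on
  $V_2\cong V/V_1$ which witness smallness. As $\cT$ is bounded, the
  norm $\min\{w_1+C,w_2\}$ does the same on $V$ when $C$ is large.

  (3) The first claim follows by extending scalars. The second holds
  because $v(\eta-1)\leq\rho$ for every root of unity $\eta\neq1$.

  (4) Use $gh-1=(g-1)+(h-1)+(g-1)(h-1)$. A product of $k$ such
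  expressions is a sum of terms of the form
  $\prod_{a=1}^i(g_a-1)\prod_{b=1}^j(h_b-1)$ with $i+j\geq k$. Now
  apply~(1).
\end{proof}

\begin{lem}\label{lowdim}
  Let $V=\Q_p^n$. Let $\cT$ be either $\{g-1\mid g\in G\}$ for a pro-$p$
  group $G$ acting on $V$, or the image of a Lie lattice which preserves
  a lattice $M$ spanning $V$ and acts nilpotently on $M/pM$.
  \begin{enumerate}
  \item If $n<p-1$, then $\cT$ is small.
  \item If $n=p-1$, then all eigenvalues of members of $\cT$ have
    valuation at least $\rho$. If $\cT$ is not small, the characteristic
    polynomial of some $T\in\cT$ is an Eisenstein polynomial.
  \end{enumerate}
\end{lem}

\begin{proof}
  There is a chain of lattices $M_i$, $i\in\Z$, with $|M_i:M_{i+1}|=p$,
  $M_{i+n}=pM_i$ and $\cT M_i\subseteq M_{i+1}$. The norm with value
  $i/n$ on $M_i\setminus M_{i+1}$ satisfies $w(T)\geq1/n$ for all
  $T\in\cT$. This gives (1) and the first part of (2).

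  Let $n=p-1$, and let $\chi_i(T)\in\F_p$ describe the map
  $M_i/M_{i+1}\to M_{i+1}/M_{i+2}$ induced by $T$. This gives $p-1$
  homomorphisms $\chi_i$ from the group, or Lie lattice, to $\F_p$. If
  $\chi_i=0$, we may omit the $M_j$ with $j\equiv i+1$ modulo $n$. The
  remaining chain yields a norm with $w(T)\geq1/(p-2)$, so $\cT$ is
  small. Otherwise, since $p-1$ subgroups of index $p$ cannot cover a
  group, some $T$ has $\chi_i(T)\neq0$ for all $i$. Then
  $T^{p-1}M_0=pM_0$, and all eigenvalues of $T$ have valuation exactly
  $\rho$.
\end{proof}

We recall Lazard's correspondence \cite[IV~(3.2.6)]{La65}. A Lie lattice
$\Lambda$ is saturable if $\Q_p\otimes\Lambda$ has a norm $\omega$ such
that
\begin{equation}\label{eq:sat}
  \omega([x,y])\geq\omega(x)+\omega(y)\quad\text{and}\quad
  \Lambda=\{x\mid\omega(x)>\rho\}.
\end{equation}
The Hausdorff series then defines a group law $*$ on $\Lambda$, and the
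saturable pro-$p$ groups are the groups $(\Lambda,*)$. In such a group
powers are multiples, and conjugation by $x$ is $\exp(\ad x)$. By
\eqref{eq:sat} and discreteness, $\Q_p\otimes\Lambda$ is small both for
the Lie lattice $\Lambda$ and for the group $(\Lambda,*)$.

\begin{lem}\label{envelope}
  Let $X$ be a bounded subset of a $\Q_p$-Lie algebra $\cL$, and let $w$
  be a norm on $\cL$ with $w(\ad x)>\rho$ for all $x\in X$. Then $X$
  lies in a saturable Lie lattice $\Lambda$ which spans $\cL$ and
  satisfies $w(\ad x)>\rho$ for all $x\in\Lambda$.
\end{lem}

\begin{proof}
  Choose $C$ such that $w(x)+C>\rho$ on $X$, and put
  $\omega(x):=\min\{w(\ad x),w(x)+C\}$. This is a norm. Since
  $w(\ad[x,y])\geq w(\ad x)+w(\ad y)$ and
  $w([x,y])\geq w(\ad x)+w(y)$, it satisfies the inequality in
  \eqref{eq:sat}. Take $\Lambda:=\{x\mid\omega(x)>\rho\}$.
\end{proof}

Let $G$ be a $p$-adic analytic pro-$p$ group with an open normal uniform
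subgroup $U$. The logarithm identifies $U$ with a lattice in $\cL(G)$.
It extends to a continuous equivariant map $\log\colon G\to\cL(G)$ by
$\log g:=p^{-n}\log(g^{p^n})$ for large $n$. We also note that $G$ has a
largest finite normal subgroup. Hence, if $G$ has no non-trivial finite
normal subgroups, the same is true of its open normal subgroups.

\begin{proof}[Proof of Theorem~\ref{teo_B}]
  Put $\cL:=\cL(G)$. By Lemma~\ref{basic}~(1), the condition on $M$ says
  precisely that $\cL$ is a small $G$-module. A closed subgroup of a
  saturable group $S$ is torsion-free, and its Lie algebra is a
  submodule of the small module $\cL(S)$. So the conditions are
  necessary.

  Conversely, suppose that they hold, and choose $w$ and $r>\rho$ with
  $w(\Ad g-1)\geq r$ for all $g\in G$. On operators $T$ with $w(T)>\rho$
  the series $\exp(T)-1$ and $\log(1+T)$ are mutually inverse and
  preserve $w$. For large $n$ we have
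  $\log\Ad g=p^{-n}\log\Ad(g^{p^n})=\ad(\log g)$. Hence
  $$
  w(\ad\log g)\geq r\quad\text{and}\quad\Ad g=\exp(\ad\log g).
  $$
  Let $\Lambda\supseteq\log G$ be the lattice given by
  Lemma~\ref{envelope}. We show that $\log\colon G\to(\Lambda,*)$ is a
  homomorphism. This is true on $U$.

  Let $\mf z$ be the centre of $\cL$. The Hausdorff series also makes
  $S:=\Lambda+\mf z$ into a group. The map $\theta(x):=\exp(\ad x)$ is a
  homomorphism $S\to\Aut(\cL)$ with kernel $\mf z$. Consequently
  $$
  E:=\{(g,x)\in G\times S\mid\Ad g=\theta(x)\}
  $$
  is a central extension of $G$ by $\mf z$. The graph $\widehat U$ of
  $\log|_U$ is normal in $E$, because
  $\theta(x)\log u=\Ad(g)\log u=\log(gug^{-1})$ for $(g,x)\in E$ and
  $u\in U$. Now $E/\widehat U$ is a central extension of the finite
  group $G/U$ by a $\Q_p$-vector space, so it splits. A splitting gives
  a homomorphism $\varphi\colon G\to S$ which agrees with $\log$ on $U$.
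  For large $n$ we get $p^n\varphi(g)=\varphi(g^{p^n})=p^n\log g$, so
  $\varphi=\log$.

  The kernel of $\log$ meets $U$ trivially. It is therefore finite, and
  hence trivial. Thus $G$ embeds into $(\Lambda,*)$.
\end{proof}

\section{Linear groups with open centre}\label{sec:central}

The next result extends Minkowski's bound to certain infinite groups.
The proof follows the familiar route through imprimitivity. Put
$$
\mu(n):=\frac{pn}{(p-1)^2}-\frac1{p-1}.
$$
Note that $0<\mu(n)<c_pn$ for all $n\in\N$.

\begin{pro}\label{central}
  Let $G$ be a pro-$p$ group acting on $V=\Q_p^n$, where $n\geq1$. Let
  $C$ be a closed normal subgroup of $G$ whose image in $\GL(V)$ has
  open centre. Then $C$ has an open subgroup $C_0$, normal in $G$, such
  that $V$ is small for $C_0$ and $\log_p|C:C_0|\leq\mu(n)$.
\end{pro}

\begin{proof}
  We may assume that $G\leq\GL(V)$, and we use induction on $n$. If $V$
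  is reducible, we intersect the subgroups obtained for a proper
  non-zero submodule and its quotient. This suffices by
  Lemma~\ref{basic}~(2), since $\mu(n_1)+\mu(n_2)\leq\mu(n_1+n_2)$. So
  let $V$ be irreducible. Then $V$ is semisimple for every closed normal
  subgroup.

  \smallskip

  \noindent\textit{Case 1:} $V$ is not isotypic for some closed normal
  subgroup of $G$. The isotypic components are permuted transitively,
  and the stabiliser of one of them lies in a normal subgroup $D$ of
  index $p$. For $g\in G\setminus D$ we obtain
  $V=\bigoplus_{i=0}^{p-1}g^iV_1$ with a $D$-submodule $V_1$. Apply
  induction to $D$, $C\cap D$ and $V_1$ to get a subgroup $C_1$. Then
  $C_0:=\bigcap_{i=0}^{p-1}g^iC_1g^{-i}$ is normal in $G$, every
  $g^iV_1$ is small for $C_0$, and
  $\log_p|C:C_0|\leq1+p\mu(n/p)=\mu(n)$.

  \smallskip

  \noindent\textit{Case 2:} $V$ is isotypic for every closed normal
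  subgroup of $G$. Let $A$ be maximal among the abelian subgroups of $C$
  which contain $Z(C)$ and are normal in $G$. Then $A$ is its own
  centraliser in $C$. Indeed, otherwise the finite normal subgroup
  $C_C(A)/A$ would meet the centre of $G/A$ non-trivially, and $A$ could
  be enlarged. The span of $A$ is a field $K$, of degree $k=ef\leq n$,
  where $e$ is the ramification index. The group $C/A$ embeds into
  $\Aut(K)$, so its order $p^a$ divides $k$. Put
  $$
  C_0:=\{y\in A\mid v(y-1)>\rho\}.
  $$
  This is a normal subgroup of $G$ for which $V$ is small. As $A$
  consists of one-units of $K$, we have
  $$
  \log_p|C:C_0|\leq a+f\lfloor e/(p-1)\rfloor.
  $$
  If $a=0$ and $e<p-1$, the right-hand side is $0$. In all other cases
  we claim that $k\geq(p-1)p^a$. This is clear if $a=0$. If $a>0$, there
  are $g\in C$ and $y\in A$ with $[g,y]\neq1$. Some $p$-power of $y$ is
  central in $C$, so $[g,y]\in A$ is a non-trivial root of unity of
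  $p$-power order. Thus $p-1$ divides $k$, and the claim follows. Now
  $$
  a+\frac{k}{p-1}\leq\frac{p^a-1}{p-1}+\frac k{p-1}
  \leq\frac{k/(p-1)-1}{p-1}+\frac k{p-1}=\mu(k)\leq\mu(n).\qedhere
  $$
\end{proof}

\section{Automorphisms of semisimple Lie algebras}\label{sec:ss}

This section is devoted to the following statement, which is the source
of the constant $c_p$. The subgroups that we use are Moy--Prasad groups,
as in~\cite{Pe26}. The point is to estimate their index.

\begin{pro}\label{ss}
  Let $\mf s$ be a semisimple $\Q_p$-Lie algebra, let $\bS$ be the
  simply connected algebraic group over $\Q_p$ with Lie algebra $\mf s$,
  and let $\Gamma$ be a closed pro-$p$ subgroup of $\Aut(\mf s)$. Then
  there is a $\Gamma$-invariant compact open subgroup
  $S_0\leq\bS(\Q_p)$ such that
  \begin{enumerate}
  \item every algebraic representation of $\bS$ is small for $S_0$;
  \item $\log_p|\Gamma:\Gamma\cap\Ad S_0|\leq c_p\dim\mf s$.
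  \end{enumerate}
\end{pro}

\subsection{Facts from Bruhat--Tits theory}

Our references are \cite{Ti79}, \cite[Chapter~13]{KP23} and, for the
root systems, \cite[Chapters~6, 8 and \S14.3]{Ka90}.

Let $K$ be an extension of $\Q_p$ of degree $k=ef$ and ramification
index $e$. Let $\bH$ be a simply connected absolutely almost simple
$K$-group of dimension $\delta$ and absolute rank $n$. Over the maximal
unramified extension $K^{\mathrm{nr}}$ the group $\bH$ is quasi-split,
say of relative rank $\ell$. Its \emph{type} $X_n^{(\kappa)}$ consists
of its absolute root system $X_n$ and the degree $\kappa\in\{1,2,3\}$ of
its splitting field over $K^{\mathrm{nr}}$.

The roots of the affine Kac--Moody algebra of this type can be regarded
as affine functions on an apartment over $K^{\mathrm{nr}}$. The real
roots record the jumps in the filtrations of the root subgroups. The
imaginary roots are constant functions, and with their multiplicities
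they record the jumps in the filtration of the maximal torus. That torus
is a product of restrictions of scalars of $\mathbb{G}_m$, so the
description includes the wildly ramified type $D_4^{(3)}$ for $p=3$.

An alcove $\mf c$ of the building of $\bH$ over $K$ is the set of Galois
fixed points of a unique alcove over $K^{\mathrm{nr}}$. For $x\in\mf c$
let $H_{x,r}$ and $H_{x,r+}$ be the Moy--Prasad subgroups of $\bH(K)$,
indexed by means of $v$. We use the following facts.

\begin{enumerate}
\item[(B1)] The stabiliser of $\mf c$ in $\bH(K)$ has $H_{x,0+}$ as its
  unique Sylow pro-$p$ subgroup.
\item[(B2)] $\log_p|H_{x,0+}:H_{x,\rho+}|=fY$, where $Y$ is the number
  of roots $\psi$, counted with multiplicity, such that
  $0<\psi(x)\leq\rho$.
\item[(B3)] Over a sufficiently large finite extension of $K$ there is a
  Chevalley system $(u_\alpha)$, whose apartment contains $x$, with the
  following property. For $r>0$ the group $H_{x,r}$ lies in the group
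  generated by the root elements $u_\alpha(s)$ with
  $v(s)+\alpha(x)\geq r$ and the elements $\alpha^\vee(s)$ with
  $v(s-1)\geq r$.
\item[(B4)] Let $h$ be $\kappa$ times the Coxeter number of
  $X_n^{(\kappa)}$. Then $\delta=h\ell+n$. There is a unique point of
  $\mf c$, the \emph{principal point}, at which all simple roots take
  the same value, and this value is $1/(eh)$. The number of roots of
  height $j\geq1$ is $\ell+m_j$, where $m_j$ is the multiplicity of $j$
  as an exponent. One has $m_1=1$ and $m_j\leq1$ for all $j$, except in
  type $D_n^{(1)}$ with $n$ even. There $m_1=1$, $m_j\leq2$, and $m_j=0$
  for even $j$.
\end{enumerate}

Put $u:=eh/(p-1)$ and $t:=\lfloor u\rfloor$. We take $x$ to be the
principal point. Then (B4) gives
\begin{equation}\label{eq:Y}
  Y=\sum_{j=1}^t(\ell+m_j)\leq t(\ell+1).
\end{equation}
We make one exception, namely type $A_2^{(2)}$ with $1\leq u<3/2$. Here
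$h=6$, the simple roots satisfy $2\psi_0+\psi_1=1/(2e)$, and
$\rho<1/(4e)$. We define $x\in\mf c$ by
$\psi_0(x)=\frac12(\rho+\frac1{4e})$. Every positive root other than
$\psi_1$ then exceeds $\rho$ at $x$, so that $Y\leq1$.

Three further numbers will occur. Let $p^a$ be the $p$-part of the order
of the centre of $\bH$. Thus $a=0$, unless $X_n=A_n$ and $p\mid n+1$, or
$X_n=E_6$ and $p=3$. Let $o:=1$ if $X_n=D_4$ and $p=3$, and $o:=0$
otherwise. Put $b:=a$ in type $A_n^{(2)}$, and $b:=o+2a$ in all other
types.

\begin{lem}\label{numerical}
  With $y:=(p-1)Y/e$, we have
  \begin{equation}\label{eq:num}
    y+\frac{e_p}{e}+(p-1)b\leq\frac43\delta+\frac{2\delta}{3(p-1)}
    =(p-1)c_p\delta.
  \end{equation}
\end{lem}

\begin{proof}
  If $t=0$, then $y=0$. Otherwise $y=hY/u\leq hY/t$. So \eqref{eq:Y}
  gives $y\leq h(\ell+1)=\frac43\delta-\Delta$, where
  $\Delta:=\frac13\delta-h+n$. The values are as follows.
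  $$
  \begin{array}{l|c|c||l|c|c}
    \text{type}&h&3\Delta&\text{type}&h&3\Delta\\ \hline
    A_n^{(1)}&n+1&(n-1)(n+3)&G_2^{(1)}&6&2\\
    B_n^{(1)},C_n^{(1)},\ n\geq2&2n&2n(n-1)&F_4^{(1)}&12&28\\
    D_n^{(1)},\ n\geq4&2n-2&2n^2-4n+6&E_6^{(1)}&12&60\\
    A_n^{(2)},\ n\text{ even}&2n+2&(n+2)(n-3)&E_7^{(1)}&18&100\\
    A_n^{(2)},\ n\geq3\text{ odd}&2n&n(n-1)&E_8^{(1)}&30&182\\
    D_n^{(2)},\ n\geq4&2n&2n(n-2)&E_6^{(2)}&18&42\\
    &&&D_4^{(3)}&12&4
  \end{array}
  $$
  Hence \eqref{eq:num} holds whenever
  \begin{equation}\label{eq:suff}
    1+(p-1)b\leq\Delta+\frac{2\delta}{3(p-1)}.
  \end{equation}
  We have $\Delta\geq1$ except in types $A_1^{(1)}$, $G_2^{(1)}$ and
  $A_2^{(2)}$. This settles all other types when $b=0$. It also settles
  $X_n\in\{D_4,E_6\}$ for $p=3$, where $(p-1)b\leq4\leq\delta/3$.

  Suppose that $X_n=A_n$, $p\mid n+1$ and $n>2$, so that $n\geq4$. Then
  $a(p-1)\leq n$ and $2\delta/(3(p-1))\geq2(n+2)/3$. So \eqref{eq:suff}
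  follows from $1+2n\leq(n^2+4n+1)/3$ in the untwisted case, and from
  $1+n\leq(n+2)(n-1)/3$ in the twisted case.

  Four cases remain. In each of them we list the numbers $\ell+m_j$ over
  one period $1\leq j\leq h$. The inequality is clear if $t=0$ and
  $b=0$.

  \smallskip

  \noindent\textit{Case 1:} $X_n=A_2$ and $p=3$. The periods are $3,3,2$
  and $2,1,1,1,2,1$, and $t=\lfloor eh/2\rfloor$. In both types
  $Y\leq4e$, so $y\leq8$. The left-hand side of \eqref{eq:num} is at
  most $13$, and the right-hand side is $40/3$.

  \smallskip

  \noindent\textit{Case 2:} type $A_2^{(2)}$ and $p\geq5$. If $t\geq2$,
  then $Y/t\leq3/2$ and $y\leq9$. If $3/2\leq u<2$, then $y=12/u\leq8$.
  If $1\leq u<3/2$, then $y\leq6$ by our choice of $x$. In each case
  $y+1<32/3$.

  \smallskip

  \noindent\textit{Case 3:} type $G_2^{(1)}$. The period is
  $3,2,2,2,3,2$. If $t\geq2$, then $Y/t\leq5/2$ and $y+1\leq16<56/3$. If
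  $t=1$, then $y\leq18$ and $(p-1)/6\leq e<p$. Thus
  $e_p/e\leq6/(p-1)<28/(3(p-1))$.

  \smallskip

  \noindent\textit{Case 4:} type $A_1^{(1)}$. The period is $2,1$, and
  the right-hand side of \eqref{eq:num} is $4+2/(p-1)$. If $t=1$, then
  $y\leq4$ and $(p-1)/2\leq e<p$, so that $e_p/e\leq2/(p-1)$. If $t$ is
  even, then $y\leq3$. If $t\geq3$ is odd, then $y\leq10/3$, which
  suffices when $p=3$ or $e_p\leq e/2$. Finally, if $p\geq5$ and
  $e=e_p$, then $t=2(e-1)/(p-1)$ is even.
\end{proof}

\subsection{Proof of Proposition~\ref{ss}}

Write $\mf s=\bigoplus\mf s_i$ with simple ideals $\mf s_i$, and let
$K_i$ be the centroid of $\mf s_i$. Then $\bS$ is the product of the
restrictions of scalars of absolutely almost simple $K_i$-groups
$\bH_i$, and its building is the product of their buildings.

The compact group $\Gamma$ fixes a point of this building. The alcoves
whose closures contain that point correspond to the Borel subgroups of a
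reductive group over $\F_p$, so their number is congruent to $1$ modulo
$p$. Hence $\Gamma$ stabilises an alcove $\prod\mf c_i$. Choose
$x_i\in\mf c_i$ as above, and put
$$
S_0:=\prod_i\bH_i(K_i)_{x_i,\rho+}.
$$
The choice of the points $x_i$ is canonical. Therefore $S_0$ is
$\Gamma$-invariant.

\smallskip

\noindent\textit{Proof of} (1). Extend scalars to a large finite Galois
extension $F$ of $\Q_p$. Then $\bS$ becomes a product of split groups,
one for each embedding of each $K_i$ into $F$. Apply (B3) to every
factor, and let $x$ be the resulting point of the apartment of $\bS$
over $F$. We find $r>\rho$ such that $S_0$ lies in the group generated
by the elements listed in (B3).

A representation of $\bS$ over $F$ has a basis of weight vectors whose
span over the valuation ring is stable under all divided powers
$X_\alpha^j/j!$ of the Chevalley root vectors; see \cite[\S2]{St68}.
Define a norm by declaring this basis orthogonal and giving a basis
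vector of weight $\lambda$ the value $\lambda(x)$. Since
$u_\alpha(s)=\sum_js^jX_\alpha^j/j!$, every element $g$ listed in (B3)
satisfies $w(g-1)\geq r$. The elements with this property form a group,
and (1) follows. Applying (1) to a faithful representation, we see that
$S_0$ is torsion-free.

\smallskip

\noindent\textit{Proof of} (2). Let $\Gamma_1$ be the kernel of the
action of $\Gamma$ on $\prod K_i$. The automorphism group of this
algebra is a product of groups $\Aut(K)\wr\mathrm{Sym}(m)$, one for each
isomorphism type of field. If $K$ has degree $k$, then $|\Aut(K)|$
divides $k$. Moreover $v(k)\leq(k_p-1)/(p-1)$ and $v(m!)\leq m/(p-1)$.
Hence
\begin{equation}\label{eq:perm}
  \log_p|\Gamma:\Gamma_1|\leq\sum_i\frac{[K_i:\Q_p]_p}{p-1}.
\end{equation}

The group $\Gamma_1$ preserves each $\mf s_i$ and acts $K_i$-linearly on
it. Fix $i$, drop it from the notation, and let $\Sigma$ be the image of
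$\Gamma_1$ in $\Aut_K(\mf s_i)$. We claim that
\begin{equation}\label{eq:factor}
  \log_p|\Sigma:\Sigma\cap\Ad H_{x,\rho+}|\leq kb+fY.
\end{equation}
Let $\mathbf Z$ be the $p$-primary part of the centre of $\bH$. The
quotient of $\Aut_K(\mf s_i)$ by $\bH_{\mathrm{ad}}(K)$ consists of
diagram automorphisms, and the $p$-primary part of
$\bH_{\mathrm{ad}}(K)/\Ad\bH(K)$ embeds into $H^1(K,\mathbf Z)$. So
$\Sigma\cap\Ad\bH(K)$ has index at most $p^o|H^1(K,\mathbf Z)|$ in
$\Sigma$. This intersection is a pro-$p$ group which stabilises $\mf c$.
By (B1) it lies in $\Ad H_{x,0+}$.

The kernel of $\Ad$ on $H_{x,0+}$ is $H^0(K,\mathbf Z)$, and it meets
the torsion-free group $H_{x,\rho+}$ trivially. By (B2) and Tate's local
Euler characteristic formula \cite[II~\S5]{Se97}, the index in
\eqref{eq:factor} is therefore at most
$$
p^{o+fY}\frac{|H^1(K,\mathbf Z)|}{|H^0(K,\mathbf Z)|}
=p^{o+fY+ak}\,|H^2(K,\mathbf Z)|.
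$$
By local duality, $|H^2(K,\mathbf Z)|$ is the number of Galois invariant
characters of $\mathbf Z$. This number is at most $p^a$. In type
$A_n^{(2)}$ it is $1$, because some Galois element inverts all
characters. This proves \eqref{eq:factor}.

By \eqref{eq:perm} and \eqref{eq:factor}, the ideal $\mf s_i$
contributes at most
$$
\frac{k_p}{p-1}+kb+fY\leq\frac k{p-1}\Big(\frac{e_p}e+(p-1)b+y\Big)
$$
to $\log_p|\Gamma:\Gamma\cap\Ad S_0|$. By Lemma~\ref{numerical} this is
at most $c_pk\delta=c_p\dim\mf s_i$. \qed

\section{Valuable subgroups of bounded index}\label{sec:main}

We now combine the two preceding sections. The idea is to factorise the
action of $G$ on its soluble radical into two commuting actions.

\begin{proof}[Proof of the upper bound in Theorem~\ref{teo_A}]
  Let $\mf r$ be the soluble radical of $\cL:=\cL(G)$, and put
  $\mf s:=\cL/\mf r$. Let $V$ be the direct sum of the composition
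  factors of the $G$-module $\mf r$. We write $\bar g$ and $g_V$ for the
  actions of $g\in G$ on $\mf s$ and $V$.

  The module $V$ is semisimple for every open normal subgroup of $G$,
  and hence for $\cL$. So the image $\mf h$ of $\cL$ in $\mf{gl}(V)$ is
  reductive \cite[I~\S6]{Bo}. Thus $\mf h=[\mf h,\mf h]\oplus\mf t$,
  where the centre $\mf t$ is the image of $\mf r$. Let $\mf n$ be the
  kernel of $\mf r\to\mf t$, and let $V'\subseteq V$ be the sum of the
  composition factors of $\mf n$. We have
  $$
  d=\dim\mf s+\dim\mf t+\dim V'.
  $$
  Projection onto $[\mf h,\mf h]$ induces a $G$-equivariant homomorphism
  $\sigma\colon\mf s\to\mf{gl}(V)$. It integrates to a representation of
  the simply connected group $\bS$, which we also denote by $\sigma$.

  Apply Proposition~\ref{ss} to the image of $G$ in $\Aut(\mf s)$, and
  let $G_1$ consist of all $g\in G$ which act trivially on $\mf t$ and
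  satisfy $\bar g\in\Ad S_0$. This is an open normal subgroup of $G$.
  Since $\cL$ acts trivially on $\mf t$, the image of $G$ in
  $\GL(\mf t)$ is finite. By Proposition~\ref{central} and
  Lemma~\ref{basic}~(3), its order is at most $p^{c_p\dim\mf t}$. Hence
  $$
  \log_p|G:G_1|\leq c_p(\dim\mf s+\dim\mf t).
  $$

  As $S_0$ is torsion-free, $\Ad$ is injective on $S_0$. So there is a
  unique continuous homomorphism $s\colon G_1\to S_0$ with
  $\Ad s(g)=\bar g$. Put
  $$
  c(g):=\sigma(s(g))^{-1}g_V\qquad\text{for $g\in G_1$.}
  $$
  The operators $g_V$ and $\sigma(s(g))$ induce the same automorphism of
  $\sigma(\mf s)$. Hence $c(g)$ commutes with $\sigma(\mf s)$, and so
  with $\sigma(S_0)$. It follows that $c$ is a homomorphism. Both $s$
  and $c$ are $G$-equivariant. The derivative of $c$ is the projection
  $\cL\to\mf h\to\mf t$, so the pro-$p$ group $C:=c(G_1)$ has Lie
  algebra $\mf t$. Both $g_V$ and $\sigma(s(g))$ commute with $\mf t$.
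  Therefore $C$ has open centre.

  The group $C$ is normal in the pro-$p$ group $G_VC$, where $G_V$ is
  the image of $G$, and this group preserves $V'$.
  Proposition~\ref{central} provides an open subgroup $C_0\leq C$,
  normalised by $G_V$, for which $V'$ is small and
  $\log_p|C:C_0|\leq c_p\dim V'$. (If $V'=0$, take $C_0=C$.) Then
  $N:=c^{-1}(C_0)$ is open and normal in $G$, and
  $\log_p|G:N|\leq c_pd$.

  The group $N$ acts on $\mf s$ through $\Ad S_0$, it acts trivially on
  $\mf t\cong\mf r/\mf n$, and it acts on $V'$ through
  $\sigma(S_0)C_0$. All three modules are small for $N$, the last one by
  Lemma~\ref{basic}~(4). By Lemma~\ref{basic}~(2), so is $\cL$. As $N$
  has no non-trivial finite normal subgroups, Theorem~\ref{teo_B} shows
  that it is $p$-valuable. Finally, $p^{c_p}$ decreases with $p$, and
  $3^{c_3}=3^{5/6}<5/2$.
\end{proof}

The following example completes the proof of Theorem~\ref{teo_A}.

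\begin{eje}\label{sharp}
  Let $K$ be a totally ramified extension of $\Q_p$ of degree $(p-1)/2$.
  Let $D$ be the quaternion division algebra over $K$, and let $\mf P$
  be the maximal ideal of its maximal order. Put
  $H_j:=\SL_1(D)\cap(1+\mf P^j)$. Then $H_1$ is a pro-$p$ group of
  dimension $3(p-1)/2$, and $|H_1:H_2|=p^2$. If $g\in H_1\setminus H_2$,
  then $g^2\in K(g)$ is an eigenvalue of $\Ad g$, and $v(g^2-1)=\rho$.

  Let $P$ be a Sylow $p$-subgroup of $\mathrm{Sym}(p^k)$, and let
  $G:=H_1\wr P$. The adjoint action of $G$ is faithful, so $G$ has no
  non-trivial finite normal subgroups. Its dimension is
  $d=3p^k(p-1)/2$. If $g\in G$ permutes the factors non-trivially, then
  $\Ad g$ has two eigenvalues of the form $\lambda$ and $\zeta\lambda$.
  These cannot both satisfy $v(\,\cdot\,-1)>\rho$. By
  Lemma~\ref{basic}~(3), an open $p$-valuable subgroup of $G$ therefore
  lies in $H_2\times\dots\times H_2$. Its index is at least $p^m$, where
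  $$
  m=2p^k+\frac{p^k-1}{p-1}=c_pd-\frac1{p-1}=\lfloor c_pd\rfloor.
  $$

  For $p\geq5$ we can choose $K\not\cong\Q_p(\zeta+\zeta^{-1})$. Then
  $H_1$ is torsion-free, since an element of order $p$ would have
  reduced trace conjugate to $\zeta+\zeta^{-1}$. In a direct power of
  $H_1$ of dimension $d$, every open $p$-valuable subgroup has index at
  least $p^{4d/(3(p-1))}$. \hfill$\Diamond$
\end{eje}

\begin{proof}[Proof of Corollary~\ref{cor_C}]
  Let $N$ be as in Theorem~\ref{teo_A}. By Lazard's resolution
  \cite[V~(2.2.2)]{La65}, we have $b_i(N)\leq\binom di$. If $P$ is a
  group of order dividing $p^m$ and $M$ is an $\F_pP$-module, then
  $\dim H^j(P,M)$ is at most $\dim M$ times the coefficient of $t^j$ in
  $(1-t)^{-m}$; see \cite[\S2]{Sy21}. Now (1) follows from the
  Lyndon--Hochschild--Serre spectral sequence.

  The number of relations is $b_2(G)$. Since $m\leq d$, part (1) gives
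  $$
  b_2(G)\leq\binom d2+dm+\binom{m+1}2\leq\frac{(d+m)^2}2,
  $$
  which proves (2).

  If $G$ is torsion-free, it is a Poincar\'e duality group of dimension
  $d$, by \cite[V~(2.5.8)]{La65} and \cite{Se65}. So
  $b_i(G)=b_{d-i}(G)$, and for $0<t<1$ we obtain
  $$
  \sum_ib_i(G)\leq2\sum_{i\leq d/2}b_i(G)\,t^{i-d/2}
  \leq2\big((t^{1/2}+t^{-1/2})(1-t)^{-c_p}\big)^d.
  $$
  Let $\beta_p$ be the infimum of the expression in the outer brackets.
  Taking $t=1/4$ gives $\beta_p<16/5$, and taking $t=1-1/p$ shows that
  $\beta_p\to2$.
\end{proof}

\section{Groups and Lie lattices of dimension $p$}\label{sec:dimp}

In this section $p\geq5$. We begin with the second family in
Theorem~\ref{teo_D}.

\begin{eje}\label{heis}
  Let $\Omega$ be a non-zero alternating $\Z_p$-bilinear form on
  $\Z_p[\zeta]$, with values in $\Z_p$, which is invariant under
  multiplication by $\zeta$. For instance, take
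  $\Omega(a,b)=\mathrm{Tr}((\zeta-\zeta^{-1})a\bar b)$. Let
  $\lambda\colon\Z_p[\zeta]\to\Z_p$ be linear and let $c\in\Z_p$. Make
  $H:=\Z_p[\zeta]\times\Z_p$ into a group by
  $$
  (a,s)(a',s'):=(a+a',\,s+s'+\tfrac12\Omega(a,a')).
  $$
  The map $\alpha(a,s):=(\zeta a,s+\lambda(a))$ is an automorphism of
  order $p$ which fixes $(0,c)$. Let
  $E(\Omega,\lambda,c):=\langle x\rangle H$ be the extension of $H$ with
  $x^{-1}hx=\alpha(h)$ for $h\in H$ and $x^p=(0,c)$.

  A non-trivial finite subgroup of this group contains an element of
  $xH$. Conjugation by $H$ changes the coordinate $a$ of $x(a,s)$ by an
  arbitrary multiple of $1-\zeta$, so we may assume that $a=T\in\Z$.
  From $(xh)^p=x^p\alpha^{p-1}(h)\cdots\alpha(h)h$ we obtain
  $(x(T,s))^p=(0,ps+q(T))$, where
  \begin{equation}\label{eq:poly}
    q(T)=c+T\sum_{j=0}^{p-2}(p-1-j)\lambda(\zeta^j)
    +\frac{T^2}2\sum_{j=1}^{p-1}(p-j)\,\Omega(\zeta^j,1).
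  \end{equation}
  Thus $E(\Omega,\lambda,c)$ is torsion-free if and only if $q$ has no
  root modulo $p$. This happens, for example, if $p$ divides $\Omega$,
  $\lambda=0$ and $c=1$. \hfill$\Diamond$
\end{eje}

\begin{proof}[Proof of Theorem~\ref{teo_D}]
  For each listed group some $\Ad g-1$ has an eigenvalue of valuation
  $\rho$, and for each listed lattice $\ad\xi$ has one. So none of them
  is saturable.

  Conversely, let $X$ be a non-saturable group or Lie lattice as in the
  theorem, with $\Q_p$-Lie algebra $\cL$. We first show that the
  $X$-module $\cL$ is not small. A $p$-valuable group of dimension $p$
  is saturable by \cite[Proposition~D]{GK09}, so for groups this follows
  from Theorem~\ref{teo_B}. If $X$ is a Lie lattice and $\cL$ is small,
  then $X$ lies in a saturable lattice $\Lambda$, by
  Lemma~\ref{envelope}. By \cite[Theorem~E and Proposition~D]{GK09}, it
  is then a saturable subgroup of $(\Lambda,*)$. The Lie lattice of this
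  group is $X$, a contradiction.

  Hence some composition factor $W$ of $\cL$ is not small. By
  Lemma~\ref{lowdim}, we have $\dim W\geq p-1$.

  \smallskip

  \noindent\textit{Subclaim:} $\dim W=p-1$ and $\cL$ is soluble.

  \noindent\textit{Subproof.} Suppose that $W=\cL$. Then $\cL$ is
  abelian or semisimple. In the abelian case $X$ is a group which acts
  irreducibly through a non-trivial finite $p$-group. A central element
  of order $p$ then makes $W$ a vector space over $\Q_p(\zeta)$, which
  is impossible in dimension $p$. In the semisimple case the simple
  ideals are pairwise isomorphic, so $\cL$ is absolutely simple of prime
  dimension $p$. This forces $p=3$.

  Thus $\dim W=p-1$. By Lemma~\ref{lowdim}, some operator $T$, of the
  form $\Ad g-1$ or $\ad z$, acts on $W$ with an Eisenstein
  characteristic polynomial. If $\cL$ is not soluble, its radical has
  dimension at most $p-3$, so $W$ is an ideal of its semisimple
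  quotient. But on a non-zero semisimple Lie algebra every derivation is
  inner, hence singular, and every automorphism has the eigenvalue $1$;
  see \cite{BM55}. This contradicts the invertibility of $T$ and proves
  the subclaim.

  \smallskip

  The Lie algebra $W$ is either an ideal or a quotient of $\cL$. In both
  cases it is abelian, since its derived algebra is a proper submodule.

  Suppose first that $X=L$ is a Lie lattice. As $L$ acts non-trivially
  on $W$, the latter is an ideal. So $L=\Z_p\xi\oplus(L\cap W)$, and $T$
  acts on $W$ as a multiple of $\ad\xi$. By Lemma~\ref{lowdim}~(2) it is
  a unit multiple. Hence $K:=\Q_p[T|_W]$ is totally ramified of degree
  $p-1$, and $a\mapsto[a,\xi]$ is multiplication by a uniformiser $\pi$.
  The lattice $L\cap W$ is a module over $\Z_p[\pi]=\cO$, so
  $L\cong L(K,\pi)$.

  Now let $X=G$ be a group. For a $G$-invariant ideal $\mf a$ of $\cL$,
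  there is a closed normal subgroup $G(\mf a)$ with Lie algebra $\mf a$
  such that $G/G(\mf a)$ has no non-trivial finite normal subgroups. It
  is obtained from $\{u\in U\mid\log u\in\mf a\}$, for an open normal
  uniform subgroup $U$, by factoring out and taking the preimage of the
  largest finite normal subgroup. By Theorem~\ref{teo_B} and
  Lemma~\ref{lowdim}, a group of dimension $1$ without non-trivial
  finite normal subgroups is isomorphic to $\Z_p$.

  \smallskip

  \noindent\textit{Case 1:} $\cL$ has a submodule isomorphic to $W$. Put
  $A:=G(W)$, so that $G/A\cong\Z_p$. By \cite[Theorem~A]{GK09}, the
  group $A$ is saturable. Hence it is abelian and can be regarded as a
  lattice in $W$. Write $G=\langle x\rangle\ltimes A$. The operator
  $(1+T)|_W$ is a power of the action of $x$. So $x^{-1}$ acts as an
  element $1+\pi$ of the field $K:=\Q_p[T|_W]$, where $\pi$ is a
  uniformiser. As before, $A\cong\cO$ and $G\cong G(K,\pi)$.

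  \smallskip

  \noindent\textit{Case 2:} $\cL$ has no such submodule. Then
  $W=\cL/\mf z$ for an invariant line $\mf z$. By Maschke's theorem,
  $\cL$ is not abelian. Since $\cL$ acts trivially on $W$, the group $G$
  acts on $W$ through a finite $p$-group. A central element of order $p$
  identifies $W$ with $\Q_p(\zeta)$, and so this finite group is
  $\langle\zeta\rangle$. Let $H$ be the kernel of the action.

  The algebra $\cL$ acts on $\mf z$ through a $G$-invariant linear form
  on $W$, which must vanish. So $G$ acts on $\mf z$ through a finite
  $p$-subgroup of $\Q_p^*$, that is, trivially. Hence
  $Z:=G(\mf z)\cong\Z_p$ is central. By Theorem~\ref{teo_B}, the group
  $H/Z$ is $p$-valuable. It is therefore abelian, and isomorphic to
  $\Z_p[\zeta]$ as a $G$-module.

  Thus $H$ has nilpotency class $2$. As $p$ is odd, it is given by the
  Hausdorff formula on a lattice $\Z_p[\zeta]\oplus Z$, with a non-zero
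  invariant form $\Omega$. Choose $x\in G$ such that $h\mapsto x^{-1}hx$
  induces $\zeta$ on $H/Z$. This automorphism is linear and fixes $Z$,
  so it has the form $(a,s)\mapsto(\zeta a,s+\lambda(a))$. The image of
  $x^p$ in $H/Z$ is fixed by $\zeta$, so $x^p\in Z$. Hence
  $G\cong E(\Omega,\lambda,c)$, and Example~\ref{heis} gives the
  condition on $q$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor_E}]
  On saturable groups the assignment is Lazard's correspondence. Let
  $G=G(K,\pi)$, let $\mf p$ be the maximal ideal of $\cO$, and put
  $u:=1+\pi$ and $\xi:=\log x$. Then $\cL(G)=\Q_p\xi\ltimes K$ with
  $[a,\xi]=(\log u)a$. Raising to the power $p^n$ and letting
  $n\to\infty$, we find
  \begin{equation}\label{eq:log}
    \log(x^\nu a)=\nu\xi+\frac{\log(u^\nu)}{u^\nu-1}\,a
    \qquad\text{for $\nu\in\Z_p$ and $a\in\cO$,}
  \end{equation}
  where the fraction is read as $1$ if $u^\nu=1$. The logarithm maps
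  $1+\mf p$ into $\mf p$. It restricts to a valuation preserving
  isomorphism $1+\mf p^2\to\mf p^2$, and its kernel consists of roots of
  unity.

  If $\zeta\notin K$, then $\log\colon1+\mf p\to\mf p$ is therefore
  bijective and preserves valuations. The fraction in \eqref{eq:log} is
  always a unit, and $\log$ maps $G$ bijectively onto $L(K,\log u)$.

  In $G(K,\pi)$ the subgroup $\cO$ is the isolator of the commutator
  subgroup. Hence the isomorphism class of $G(K,\pi)$ amounts to the
  isomorphism class of the pair consisting of $K$ and the set
  $\{u^\nu\mid\nu\in\Z_p^*\}$. In the same way, the isomorphism class of
  $L(K,\pi)$ amounts to that of the pair $(K,\Z_p^*\pi)$. For
  $\zeta\notin K$ the logarithm matches these data. Together with
  Theorem~\ref{teo_D}, this proves the first assertion.

  If $K=\Q_p(\zeta)$, then
  $1+\mf p=\langle\zeta\rangle\times(1+\mf p^2)$, so
  $\log u\in\mf p^2$. By \eqref{eq:log}, the set $\log G$ contains $\xi$
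  and $1\in\cO$, but not their sum. In $E(\Omega,\lambda,c)$ the element
  $x$ is not central whereas $x^p$ is, so all conjugates of $x$ have the
  same logarithm. Finally, $\Z_p^p$ and $G(\Q_p(\zeta),\zeta-1)$ are
  non-isomorphic groups with abelian Lie algebra, while up to
  isomorphism there is only one abelian Lie lattice of dimension $p$.
\end{proof}

\end{document}
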